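\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}

\title{Torus Link and Eichler Integral: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hikami identified Kashaev's invariant of the torus link $T(2,2m)$ with a limiting value of an Eichler integral, determined its asymptotic expansion, and found a related multiple $q$-series identity. We give short proofs of these results. The invariant and the two parts of its expansion are the three terms of a single residue formula. The $q$-series identity comes from one commutation relation, which is just the pair of $q$-Pascal rules. Hikami's conjectures on the truncated series, settled by Lovejoy and Sarma with Bailey pairs, follow as a corollary.
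\end{abstract}

\maketitle

\section{Introduction}

Quantum invariants of Seifert fibered spaces often turn out to be boundary values of Eichler integrals of theta series. Lawrence and Zagier~\cite{LZ} found this for the Poincar\'e sphere, and in Ref.~\cite{H} Hikami established it for Kashaev's invariant~\cite{K} of the link $T(2,2m)$. Throughout we take
\[
 m\ge2,\qquad 0\le a\le m-2,\qquad b=m-1-a ,
\]
and we let $\chi^{(a)}_{2m}(n)$ be $\pm1$ for $n\equiv\pm b \pmod{2m}$ and $0$ otherwise. Hikami's result is
\begin{equation}\label{main}
 \langle T(2,2m)\rangle_N
 =N\,\e^{-\frac{(m-1)^2}{2mN}\pi\I}\,
 \lim_{t\searrow0}\widetilde\Phi^{(0)}_m\Bigl(\frac1N+\I t\Bigr),
 \qquad
 \widetilde\Phi^{(a)}_m(\tau)=m\sum_{n=0}^\infty\chi^{(a)}_{2m}(n)\,\e^{\frac{n^2}{2m}\pi\I\tau}.
\end{equation}
It comes with two theorems: the complete asymptotic expansion of the invariant~\cite[Theorem~3]{H}, and an identity which writes a deformation of $\widetilde\Phi^{(a)}_m$ as an $(m-1)$-fold $q$-series~\cite[Theorem~6]{H}. We prove all three statements in full.

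The expansion was obtained in Ref.~\cite{H} by the method of Kashaev and Tirkkonen~\cite{KT} (see also Ref.~\cite{LR}). There the colored Jones polynomial at generic $q$ is turned into an integral, which is differentiated and split in two. One part is moved across $2m-1$ possible poles, and the residues are combined in pairs. A second derivation in Ref.~\cite{H} uses the modular transformation and a non-holomorphic Eichler integral. General treatments of such partial theta series are now available, by period integrals~\cite{GO}, resurgence~\cite{HLSS} and Poisson summation with signature~\cite{Mu}. Our argument also uses a Gaussian contour integral, a device familiar from Kronecker's and Mordell's evaluations of Gauss sums. The saving lies in the choice of integrand and strip. One edge of the strip gives the invariant, the other gives the power series, and the $m-1$ residues are the leading terms in their final form. The same computation covers every $a$ and bounds the remainder.

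The $q$-series identity was proved in Ref.~\cite{H} by elimination in a system of difference equations in $m-1$ variables, with the last step written out for $a=0$. Hikami conjectured that the truncated series gives the limit of $\widetilde\Phi^{(a)}_m$ for every $a$, and Lovejoy and Sarma~\cite{LS} proved this. They rely on a Bailey pair of Lovejoy~\cite[Proposition~4.1]{L}, whose construction needs Slater's pair, the Bailey lemma, Bailey inversion and a sequence of shifting lemmas. We reach Hikami's one-variable difference equation directly, by passing a first-order difference operator through the nested sums. No summation formula is needed, and all $a$ are treated at once. The operator is close in spirit to the parameter shifts for Bailey pairs in Refs.~\cite{AAB,L}, but we have not seen it used for this identity.

Section~\ref{sec:J} reduces the invariant to a finite sum, whose expansion is found in section~\ref{sec:A}. Section~\ref{sec:q}, which can be read on its own, proves the $q$-series identity. In section~\ref{sec:M} we obtain eq.~\eqref{main} and the statement on truncated series, and section~\ref{sec:E} illustrates the cases $m=2,3$. The only results we import are the basic rules for $U_q(sl_2)$ link invariants and the theorem of Ref.~\cite{MM}, both recalled in section~\ref{sec:J}.

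\section{Colored Jones Polynomial}\label{sec:J}

Put $q=\e^h$. The $d$-dimensional irreducible module $V_d$ of $U_q(sl_2)$ has quantum dimension $[d]=\sh(dh/2)/\sh(h/2)$ and twist $\theta_d=q^{(d^2-1)/4}$. We have $V_N\otimes V_N=\bigoplus_{j=0}^{N-1}V_{2j+1}$, and the square of the braiding acts on the summand $V_d$ by $\theta_d/\theta_N^2$. The colored Jones polynomial $J_N$ of a braid closure is the quantum trace of the braid, corrected to framing zero (see, \emph{e.g.}, Ref.~\cite{RJ}). For the unknot it is $[N]$.

\begin{prop}
For the link $T(2,2m)$ we have $J_N/[N]=q^{\frac{N-1}{2}-\frac{m(N^2-1)}{2}}P_N(q)$, where
\begin{equation}\label{P}
 P_N(q)=\frac{1}{1-q^N}\sum_{j=0}^{N-1}q^{mj^2+(m-1)j}\,(1-q^{2j+1})
 =\frac{q^{-\frac{(m-1)^2}{4m}}}{1-q^N}\sum_{n=0}^{2mN}\chi^{(0)}_{2m}(n)\,q^{\frac{n^2}{4m}} .
\end{equation}
\end{prop}

\begin{proof}
The link is the closure of $m$ full twists on two strands. Neither component crosses itself, so no framing correction occurs, and
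\[
 J_N=\sum_{j=0}^{N-1}q^{mj(j+1)-m(N^2-1)/2}\,[2j+1].
\]
Now use $[2j+1]/[N]=q^{(N-1)/2-j}(1-q^{2j+1})/(1-q^N)$, and set $n=2mj+m\mp1$.
\end{proof}

By the theorem of H.~Murakami and J.~Murakami~\cite{MM}, Kashaev's invariant is the limit of $J_N/[N]$ as $h\to2\pi\I/N$, up to a phase depending on conventions. The formulae of Ref.~\cite{H} correspond to
\begin{equation}\label{norm}
 \langle T(2,2m)\rangle_N=\lim_{h\to2\pi\I/N}P_N(\e^h),
\end{equation}
and we adopt this normalization. Corollary~\ref{cor:Y} will confirm that it agrees exactly with the state sum in~\cite[Proposition~4]{H}. To get the limit of $J_N/[N]$ itself, multiply by $(-1)^{mN+1}\e^{(m-1)\pi\I/N}$. For the Hopf link, $m=1$, the first sum in eq.~\eqref{P} telescopes to $1-q^{N^2}$, and the invariant is exactly $N$.

\section{Kashaev Invariant and Its Expansion}\label{sec:A}

For coprime integers $M$ and $N>0$ we set
\begin{equation}\label{Z}
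 C(n)=\chi^{(a)}_{2m}(n)\,\e^{\frac{Mn^2}{2mN}\pi\I},
 \qquad
 Z^{(a)}_m\Bigl(\frac MN\Bigr)=\frac12\sum_{n=0}^{2mN}\Bigl(m-\frac nN\Bigr)\,C(n).
\end{equation}
The function $C$ is odd and has period $2mN$, so it changes sign under $n\mapsto2mN-n$. Hence $C(n)$ and $(n-mN)^2C(n)$ both sum to zero over $0\le n\le 2mN$, and
\begin{equation}\label{moments}
 Z^{(a)}_m\Bigl(\frac MN\Bigr)=-\frac1{2N}\sum_{n=0}^{2mN}n\,C(n)
 =-\frac1{4mN^2}\sum_{n=0}^{2mN}n^2\,C(n).
\end{equation}
L'H\^opital's rule in $h$, applied to eq.~\eqref{P}, therefore gives
\begin{equation}\label{KZ}
 \langle T(2,2m)\rangle_N=N\,\e^{-\frac{(m-1)^2}{2mN}\pi\I}\;Z^{(0)}_m\Bigl(\frac1N\Bigr).
\end{equation}
This short step is the same as in Ref.~\cite{H}. We define the numbers $E^{(m;a)}_k$ by
\[
 g(z)=\frac{m\sh\bigl((a+1)z\bigr)}{\sh(mz)}=\sum_{k=0}^\infty\frac{E^{(m;a)}_k}{(2k)!}\,z^{2k}.
\]

\begin{theorem}\label{thm:A}
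For every $N\ge1$ we have
\begin{equation}\label{exact}
 Z^{(a)}_m\Bigl(\frac1N\Bigr)
 =\e^{\frac34\pi\I}\sqrt{\frac{2N}{m}}\,\sum_{k=1}^{m-1}(-1)^k(k-m)
 \sin\Bigl(\frac{(a+1)k\pi}{m}\Bigr)\,\e^{-\frac{k^2}{2m}\pi\I N}+R_N ,
\end{equation}
where
\[
 R_N=\frac1{\sqrt{2\pi}}\int_{\mathbb R}
 g\Bigl(\e^{\pi\I/4}\sqrt{\frac{\pi}{mN}}\;\xi\Bigr)\,\e^{-\xi^2/2}\,\dd\xi .
\]
For each fixed $\ell\ge0$, as $N\to\infty$,
\begin{equation}\label{tail}
 R_N=\sum_{k=0}^{\ell-1}\frac{E^{(m;a)}_k}{k!}\Bigl(\frac{\pi\I}{2mN}\Bigr)^k+O(N^{-\ell}).
\end{equation}
\end{theorem}

By eq.~\eqref{KZ}, the case $a=0$ is the expansion of $\langle T(2,2m)\rangle_N$ in~\cite[Theorem~3]{H}.

\begin{proof}
Let $L_c$ be the line $c+\e^{-\pi\I/4}\,\mathbb R$, oriented by $\mathbb R$, and put
\[
 f(u)=(m-u)\,G(u)\,\gamma(u),\qquad
 G(u)=\frac{\sin\bigl((a+1)\pi u/m\bigr)}{\sin\pi u},\qquad
 \gamma(u)=\e^{-\frac{\pi\I N}{2m}u^2}.
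\]
The function $G$ is even, has period $2m$, is regular at $0$ and $m$, and is bounded for $|\operatorname{Im}u|\ge1$. The function $\gamma$ has Gaussian decay in every strip parallel to $L_0$, and $I=\int_{L_0}\gamma\,\dd u=\e^{-\pi\I/4}\sqrt{2m/N}$. The residue theorem gives
\begin{equation}\label{res}
 \int_{L_m}f\,\dd u=\int_{L_0}f\,\dd u
 +2\I\sum_{k=1}^{m-1}(-1)^k(k-m)\sin\Bigl(\frac{(a+1)k\pi}{m}\Bigr)\gamma(k).
\end{equation}
We claim that this is eq.~\eqref{exact} multiplied by $I$. For the sum this is clear, since $2\I/I=\e^{3\pi\I/4}\sqrt{2N/m}$. On each line $L_c$ we replace $f$ by its even part about $c$.

On $L_0$ the even part is $mG(u)\gamma(u)=g(\pi\I u/m)\gamma(u)$. The substitution $u=\e^{-\pi\I/4}\sqrt{m/(\pi N)}\,\xi$ shows that the integral is $I R_N$.

On $L_m$ we have $f(2m-u)=-\e^{2\pi\I Nu}f(u)$, so the even part is $\frac12(1-\e^{2\pi\I Nu})f(u)$. With $w=\e^{\pi\I u/m}$,
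\[
 (1-\e^{2\pi\I Nu})\,G(u)=(1-w^{2mN})\,\frac{w^b-w^{2m-b}}{1-w^{2m}}
 =\sum_{n=0}^{2mN}\chi^{(a)}_{2m}(n)\,w^n .
\]
Since $w^n\gamma(u)=\e^{\frac{n^2}{2mN}\pi\I}\gamma(u-n/N)$, we get
\[
 \int_{L_m}f\,\dd u=\frac12\sum_{n=0}^{2mN}C(n)\int_{L_m}(m-u)\,\gamma\Bigl(u-\frac nN\Bigr)\dd u .
\]
Moving the line to $L_{n/N}$ shows that the last integral is $(m-n/N)I$. The total is thus $I\,Z^{(a)}_m(1/N)$, which proves eq.~\eqref{exact}.

Finally, $g$ is analytic at $0$ and bounded on $\e^{\pi\I/4}\mathbb R$. It therefore differs from the sum of its Taylor terms with $k<\ell$ by $O(|z|^{2\ell})$ on this whole line. Eq.~\eqref{tail} follows, because the standard Gaussian has $2k$-th moment $(2k)!/(2^kk!)$.
\end{proof}

\section{The $q$-Series Identity}\label{sec:q}

Write $(q)_n=\prod_{k=1}^n(1-q^k)$. The $q$-binomial coefficient is the polynomial $(q)_n/\bigl((q)_c(q)_{n-c}\bigr)$ for $0\le c\le n$, and is zero for other $c$. It obeys the two Pascal rules
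\begin{equation}\label{pascal}
 \qb{n+1}{c}=\qb nc+q^{n+1-c}\qb n{c-1}=q^c\qb nc+\qb n{c-1}.
\end{equation}
Hikami's series is
\begin{multline}\label{Kdef}
 K^{(a)}_m(x)=\sum_{c_1,\dots,c_{m-1}\ge0}(-1)^{c_{m-1}}\,q^{\frac12c_{m-1}(c_{m-1}+1)}\,x^{c_1+\dots+c_{m-1}}\\
 \times q^{c_1^2+\dots+c_{m-2}^2+c_{a+1}+\dots+c_{m-2}}\prod_{i=1}^{m-2}\qb{c_{i+1}+\delta_{i,a}}{c_i}.
\end{multline}
We treat it as a formal power series in $x$. For $|q|<1$ it converges absolutely for all $x$, since the $q$-binomial coefficients are then bounded.

Let $f(0),f(1),\dots$ be a sequence in $\mathbb Z[q^{\pm1},x]$, and let $y$ be $x$ times a power of $q$. We define
\[
 (T_yf)(n)=\sum_{c=0}^n\qb nc y^cq^{c^2}f(c),\qquad
 (Sf)(n)=f(n+1),\qquad
 \Lambda_yf=\sum_{n=0}^\infty(-y)^nq^{\frac12n(n-1)}f(n).
\]
Here $T_y$ is the usual step of the Bailey chain, although we use no property of that chain. Let $\one$ be the constant sequence $1$. Summing over $c_1,c_2,\dots$ in turn, eq.~\eqref{Kdef} reads
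\begin{equation}\label{Kop}
 K^{(a)}_m(x)=\Lambda_{qx}F_x,\qquad F_x=T_{qx}^{\,b-1}\,S\,T_x^{\,a}\,\one .
\end{equation}

\begin{prop}\label{prop:D}
The operator $(D_yf)(n)=q^{-n}\bigl((1-yq^{n+1})f(n+1)-f(n)\bigr)$ satisfies
\begin{gather}
 D_y\one=-qy\,\one,\qquad D_{qy}\,S=q\,S\,D_y,\qquad D_y\,T_y=qy\,T_{q^2y}\,D_y,\label{comm}\\
 \Lambda_yf=(1-y)f(0)-y\,\Lambda_{q^2y}D_yf.\label{parts}
\end{gather}
\end{prop}

\begin{proof}
The first two relations are immediate. The coefficients of $y^cq^{c^2}f(c)$ in $(D_yT_yf)(n)$ and in $qy\,(T_{q^2y}D_yf)(n)$ are respectively
\[
 q^{-n}\left(\qb{n+1}c-\qb nc\right)-qy\qb{n+1}c
 \quad\text{and}\quad
 q^{1-c}\qb n{c-1}-qy\left(q^c\qb nc+\qb n{c-1}\right).
\]
They agree by eq.~\eqref{pascal}. Next let $t_n$ be the $n$-th term of $\Lambda_yf$. The $n$-th term of $-y\Lambda_{q^2y}D_yf$ is $t_{n+1}+y\,(q^nt_n-q^{n+1}t_{n+1})$, and summing over $n\ge0$ gives eq.~\eqref{parts}.
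\end{proof}

\begin{theorem}[{\cite[Theorem~6]{H}}]\label{thm:q}
We have
\begin{equation}\label{qid}
 K^{(a)}_m(x)=\sum_{n=0}^\infty\chi^{(a)}_{2m}(n)\,q^{\frac{n^2-b^2}{4m}}\,x^{\frac{n-b}2}.
\end{equation}
\end{theorem}

\begin{proof}
By eq.~\eqref{comm} we can move $D_{qx}$ through the factors of $F_x$ from left to right:
\[
 D_{qx}F_x=(q^2x)^{b-1}\cdot q\cdot(qx)^a\cdot(-qx)\,F_{q^2x}=-x^{m-1}q^{m+b-1}F_{q^2x}.
\]
From $(T_yf)(0)=f(0)$ and $(T_yf)(1)=f(0)+qyf(1)$ we get
\[
 F_x(0)=(T_x^a\one)(1)=1+qx+\dots+(qx)^a .
\]
Eq.~\eqref{parts} with $y=qx$ and $f=F_x$ is therefore
\[
 K^{(a)}_m(x)=1-(qx)^{a+1}+x^mq^{m+b}\,K^{(a)}_m(q^2x).
\]
Iteration gives
\[
 K^{(a)}_m(x)=\sum_{j=0}^\infty x^{mj}q^{mj^2+bj}\bigl(1-(q^{2j+1}x)^{a+1}\bigr).
\]
The $j$-th summand consists of the terms $n=2mj+b$ and $n=2mj+2m-b$ of eq.~\eqref{qid}.
\end{proof}

\section{Eichler Integral and Modular Property}\label{sec:M}

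The theta series $\Phi^{(a)}_m(\tau)=\sum_{n\in\mathbb Z}n\,\chi^{(a)}_{2m}(n)\,\e^{\frac{n^2}{2m}\pi\I\tau}$ are classical modular forms of weight $3/2$, the numerators of the $\widehat{su}(2)_{m-2}$ characters~\cite{Kac}. Formal integration of order $1/2$ removes the factor $n$ from the terms with $n>0$. Up to a constant it produces the series $\widetilde\Phi^{(a)}_m$ of eq.~\eqref{main}, which is the Eichler integral in the sense of Refs.~\cite{LZ,H}. We shall not use the modularity of $\Phi^{(a)}_m$.

The next fact is standard, and is usually derived from the Mellin transform~\cite{LZ}. A Riemann sum is enough.

\begin{prop}\label{prop:lim}
Let $C(n)$ be as in eq.~\eqref{Z}, and let $\varphi(s)$ be $\e^{-s}$ or $\e^{-s^2}$. Then
\[
 \lim_{\varepsilon\searrow0}\;m\sum_{n=0}^\infty C(n)\,\varphi(\varepsilon n)=Z^{(a)}_m\Bigl(\frac MN\Bigr).
\]
\end{prop}

\begin{proof}
Put $p=2mN$. Since $C$ sums to zero over a period and $\varphi''(s)=O(\e^{-s})$ for $s\ge0$, Taylor's formula gives, uniformly in $j\ge0$,
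\[
 \sum_{r=0}^{p-1}C(r)\,\varphi(\varepsilon jp+\varepsilon r)
 =\varepsilon\,\varphi'(\varepsilon jp)\sum_{r=0}^{p-1}r\,C(r)+O(\varepsilon^2\e^{-\varepsilon jp}).
\]
Sum over $j$. The errors add up to $O(\varepsilon)$, and $\sum_j\varepsilon\varphi'(\varepsilon jp)$ tends to $p^{-1}\int_0^\infty\varphi'(s)\,\dd s=-1/p$. As $C(p)=0$, eq.~\eqref{moments} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:E}
The limit $\widetilde\Phi^{(a)}_m(M/N)=\lim_{t\searrow0}\widetilde\Phi^{(a)}_m(M/N+\I t)$ exists and equals $Z^{(a)}_m(M/N)$. In particular Kashaev's invariant satisfies eq.~\eqref{main}.
\end{theorem}

\begin{proof}
Take $\varphi(s)=\e^{-s^2}$ and $\varepsilon^2=\pi t/(2m)$ in Prop.~\ref{prop:lim}, and recall eq.~\eqref{KZ}.
\end{proof}

At an integer $M$, eq.~\eqref{Z} gives $\widetilde\Phi^{(m-1-k)}_m(M)=(m-k)\,\e^{\frac{k^2}{2m}\pi\I M}$. Since $a+1=m-b$, eq.~\eqref{exact} becomes the nearly modular transformation law, with an exact remainder:
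\begin{equation}
 \widetilde\Phi^{(a)}_m\Bigl(\frac1N\Bigr)
 =\e^{\frac34\pi\I}\sqrt N\,\sum_{k=1}^{m-1}\sqrt{\frac2m}\,\sin\Bigl(\frac{bk\pi}m\Bigr)\,\widetilde\Phi^{(m-1-k)}_m(-N)+R_N .
\end{equation}

The other choice of $\varphi$ evaluates the truncated series. Let $Y(x)$ be the part of the sum~\eqref{Kdef} with $c_{m-1}\le N-1$. It is a polynomial in $x$ and $q$.

\begin{coro}[{\cite[Theorem~1.2]{LS}}]\label{cor:Y}
At $q=\e^{2\pi\I M/N}$ we have
\[
 \widetilde\Phi^{(a)}_m\Bigl(\frac MN\Bigr)=\e^{\frac{Mb^2}{2mN}\pi\I}\;Y(1).
\]
\end{coro}

\begin{proof}
At this $q$ we have the following case of the $q$-Lucas theorem:
\[
 \qb{n+N}c=\qb nc+\qb n{c-N}.
\]
It holds for $n=0$ because $(q)_N=0$ and $(q)_c\neq0$ for $c<N$, and for all $n$ by induction from eq.~\eqref{pascal}. Put $X=x^N$. It follows that $S^Nf=\rho f$ implies $S^NT_yf=(1+X\rho)\,T_yf$. There are $m-2$ factors $T$ in eq.~\eqref{Kop}, so
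\[
 S^NF_x=(1+X+\dots+X^{m-2})\,F_x .
\]
Moreover $q^{N(N-1)/2}=(-1)^{N-1}$, so $n\mapsto n+N$ multiplies the weight $(-qx)^nq^{n(n-1)/2}$ by $-X$. Taken in blocks of $N$ terms, $\Lambda_{qx}F_x$ is thus a geometric series with first term $Y(x)$ and ratio $-(X+\dots+X^{m-1})$. Hence
\[
 Y(x)=(1+X+\dots+X^{m-1})\,K^{(a)}_m(x).
\]
Insert the right side of eq.~\eqref{qid}, which converges for $|x|<1$, and let $x=\e^{-2\varepsilon}\to1$. Prop.~\ref{prop:lim} with $\varphi(s)=\e^{-s}$ and Theorem~\ref{thm:E} give the claim.
\end{proof}

For $M=1$ this is Conjecture~2 of Ref.~\cite{H}, and Theorem~\ref{thm:A} then gives Conjecture~1. If also $a=0$, it says that $\langle T(2,2m)\rangle_N=N\,Y(1)$, which is the state sum mentioned after eq.~\eqref{norm}.

Only the outer index is truncated in $Y$, so $c_a$ may reach $N$. The sums in Refs.~\cite{H,LS}, displayed with every index at most $N-1$, must be read in this way. Otherwise the case $N=1$ would give $1$ in place of $a+1$.

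\section{Examples}\label{sec:E}

\subsection{The link $T(2,4)$}
For $m=2$ the strip contains one pole, and $g(z)=1/\ch z$. With $\omega=\e^{2\pi\I/N}$ we obtain
\begin{align*}
 \frac{\e^{\frac{\pi\I}{4N}}}N\,\langle T(2,4)\rangle_N
 &=\e^{\frac{\pi\I}{4N}}\sum_{c=0}^{N-1}(-1)^c\,\omega^{\frac12c(c+1)}\\
 &=\sqrt N\,\e^{\frac{3-N}4\pi\I}+1-\frac{\pi\I}{4N}+O(N^{-2}).
\end{align*}

\subsection{The link $T(2,6)$}
For $m=3$ the two series are
\begin{align*}
 K^{(0)}_3(x)&=\Lambda_{qx}\,T_{qx}\one=1-qx+q^5x^3-q^8x^4+\cdots,\\
 K^{(1)}_3(x)&=\Lambda_{qx}\,S\,T_x\one=1-q^2x^2+q^4x^3-q^{10}x^5+\cdots.
\end{align*}
At $q=-1$ their truncations have $Y(1)=3$ and $Y(1)=2$ respectively. This agrees with the values $Z^{(0)}_3(1/2)=3\,\e^{\pi\I/3}$ and $Z^{(1)}_3(1/2)=2\,\e^{\pi\I/12}$ from eq.~\eqref{Z}. The first gives $\langle T(2,6)\rangle_2=6$, the determinant of the link.

\end{document}
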